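# A short proof that automorphisms of simply laced Chevalley groups over local rings with 1/2 are standard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunina proved that every automorphism of a Chevalley group of type $A_l$, $D_l$ or $E_l$, $l\ge 2$, over a commutative local ring with $1/2$ is standard, and likewise for the elementary subgroup. We give a short proof that treats all these types at once. We write down the conjugating element by an explicit formula. Its failure to work is measured by a finitely generated ideal $I$. A computation with pairs of roots shows that $I=I^2$, so $I=0$ by Nakayama's lemma.

## 1. Introduction

Throughout, $\Phi$ is an irreducible root system of type $A_l$, $D_l$ or $E_l$ and rank $l\ge2$. The ring $R$ is commutative and local, with $1/2\in R$, maximal ideal $J$ and residue field $k$. It need not be Noetherian or Henselian, and $k$ may have characteristic $3$.

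Let $Q\subseteq P$ be the root and weight lattices, and let $\Lambda$ be a lattice between them. Let $G_\Lambda(R)$ be the corresponding Chevalley group. It is the group $G_\pi(\Phi,R)$ for any representation $\pi$ whose weights generate $\Lambda$. Its elementary subgroup $E_\Lambda(R)$ is generated by the root elements $x_\alpha(t)$.

As in [5], we consider four kinds of automorphisms of these groups.

- A *ring* automorphism applies some $\rho\in\operatorname{Aut}R$ to the matrix entries.
- A *graph* automorphism is induced by a symmetry $\delta$ of the Dynkin diagram.
- An *inner* automorphism is $i_g\colon x\mapsto gxg^{-1}$, where $g\in G_\Lambda(S)$ normalizes the group and $S$ is a ring containing $R$. It is *strictly inner* if $g\in G_\Lambda(R)$.
- A *central* automorphism has the form $x\mapsto\zeta(x)x$, where $\zeta$ is a homomorphism to the centre.

**Theorem** (Bunina [5, Theorem 1]). *Every automorphism of $G_\Lambda(R)$ or of $E_\Lambda(R)$ is a composition of inner, graph, ring and central automorphisms. In the adjoint case $\Lambda=Q$, the inner factor is strictly inner.*

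### Previous work

Over fields the theorem is due to Steinberg [15, 16], Humphreys [13] and Borel–Tits [3]. Bunina's proof starts from the field case and occupies two papers. The first [4] shows that an automorphism of the adjoint elementary group is a ring automorphism composed with conjugation by a matrix in $\mathrm{GL}_n(R)$. The second [5] computes the normalizer of that group in $\mathrm{GL}_n(R)$, using root sequences chosen type by type and large linear systems. Bunina later extended the theorem to arbitrary commutative rings, with small primes inverted for certain types [6].

Other approaches are known.

- Klyachko [14] gave a calculation-free proof for adjoint groups over $\mathbb Q$-algebras and similar rings without additive torsion.
- Gvozdevsky [12] treats a much larger class of isotropic adjoint groups. He uses the normal structure theorem, a centralizer description of root subgroups, smoothness of auxiliary schemes, and faithfully flat descent.
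- For twisted groups, Bunina and Makadiya [7, 8] normalize the elements $x_\alpha(1)$ by a linear change of basis. They correct it over a faithfully flat extension and descend by uniqueness.
- For complete Noetherian local rings with finite residue field, related rigidity theorems come from deformation theory. See Dorobisz [11] and Arias-de-Reyna–Böckle [2].

### What is new

The contribution is the proof, and specifically Section 3. There we prove that a homomorphism $E_Q(\mathbb Z)\to G_Q(R)$ that agrees with the natural one modulo $J$ is conjugate to it *inside $G_Q(R)$*. The argument combines a short first-order computation (Lemma 1), a formula for the conjugating element (Lemma 2), and Nakayama's lemma. It replaces the matrix normalization of [4] and makes the normalizer theorem of [5] unnecessary. It uses no explicit matrices, case analysis by type, completion or descent.

The outer plan follows Bunina: reduce modulo $J$, normalize the $x_\alpha(1)$, recover the ring, and pass to other lattices. The principle that first-order rigidity implies rigidity goes back to Weil [17]. Lemmas 4 and 5 are special cases of known results (see [9] and [1], respectively), and we prove them directly. The only results we quote are the classical facts (A)–(D) below.

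## 2. Notation and classical facts

Normalize the inner product so that $\langle\alpha,\alpha\rangle=2$ for all roots. For roots $\beta\neq\pm\alpha$ we have $\langle\alpha,\beta\rangle\in\{0,\pm1\}$, and $\alpha+\beta$ is a root exactly when $\langle\alpha,\beta\rangle=-1$. For every root $\alpha$ there is a root $\beta$ with $\langle\alpha,\beta\rangle=1$. In particular, every root is a sum of two roots.

The torus $T_\Lambda(R)$ consists of the elements $h(\chi)$, $\chi\in\operatorname{Hom}(\Lambda,R^*)$. For an ideal $I$, let $U^\pm(I)$ be generated by the $x_\alpha(t)$ with $\pm\alpha>0$ and $t\in I$. For the adjoint group we write $G,E,T$ instead of $G_Q,E_Q,T_Q$, and put $G(R,I)=\ker(G(R)\to G(R/I))$.

Facts (A)–(C) can be found in [1, 10, 16].

**(A) Relations.** Each $x_\alpha$ is an injective homomorphism from the additive group. The elements $x_\alpha(s)$ and $x_\beta(t)$ commute if $\langle\alpha,\beta\rangle\ge0$. If $\langle\alpha,\beta\rangle=-1$, then
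$$x_\alpha(s)x_\beta(t)x_\alpha(-s)x_\beta(-t)=x_{\alpha+\beta}(N_{\alpha\beta}st),\qquad N_{\alpha\beta}=\pm1. \tag{1}$$
Thus $E_\Lambda(R)$ is perfect and $U^+(R)$ is nilpotent. Also
$$h(\chi)x_\alpha(t)h(\chi)^{-1}=x_\alpha(\chi(\alpha)t).$$
The element $h_\alpha(-1)=(x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1))^2$ is the torus element given by $\lambda\mapsto(-1)^{\langle\lambda,\alpha\rangle}$.

**(B) Decompositions over a local ring.** We have $G_\Lambda(R)=T_\Lambda(R)E_\Lambda(R)$. For an ideal $I\subseteq J$, the big cell gives
$$G(R,I)=U^-(I)\cdot\{h(\chi):\chi(Q)\subseteq1+I\}\cdot U^+(I).$$
The first equality shows that $G(R)\to G(R/I)$ is surjective. With (A), it also shows that $E_\Lambda(R)$ is the commutator subgroup of $G_\Lambda(R)$.

**(C) Isogenies and diagram symmetries.** The natural map $p\colon G_\Lambda(R)\to G(R)$ has central kernel and sends $x_\alpha(t)$ to $x_\alpha(t)$. A diagram symmetry $\delta$ with $\delta\Lambda=\Lambda$ induces an automorphism of $G_\Lambda$ with $x_\alpha(t)\mapsto x_{\delta\alpha}(\varepsilon_\alpha t)$. The signs $\varepsilon_\alpha$ do not depend on $\Lambda$, and they equal $1$ for the simple roots and their negatives.

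**(D) The field case.** The group $E(k)$ is simple [16, Theorem 5]. Each of its automorphisms has the form $i_g\delta\sigma$, with $g\in G(k)$, a diagram symmetry $\delta$, and $\sigma\in\operatorname{Aut}k$. See [15] or [16, Theorem 30] for finite $k$, and [3, §8] for infinite $k$. This is also the starting point of [4, 5].

### The adjoint representation

Let $L$ be the Lie algebra over $R$ with Chevalley basis consisting of the $e_\alpha$ ($\alpha\in\Phi$) and the $H_\alpha$ ($\alpha$ simple). For every root put $H_\alpha=[e_\alpha,e_{-\alpha}]$, so that $[H_\alpha,e_\beta]=\langle\alpha,\beta\rangle e_\beta$. We write $v^\alpha$ for the $e_\alpha$-coordinate of $v\in L$. Square brackets always denote Lie brackets.

The group $G(R)$ acts on $L$ by Lie algebra automorphisms. It is the set of matrices satisfying finitely many polynomial equations $f_1=\dots=f_r=0$ with integer coefficients, which do not depend on $R$.

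Put $X_\alpha=\operatorname{ad}e_\alpha$. Then $x_\alpha(t)=1+tX_\alpha+\frac12t^2X_\alpha^2$, and
$$X_\alpha=\tfrac12\bigl(x_\alpha(1)-x_\alpha(1)^{-1}\bigr),\qquad X_\alpha^2e_{-\alpha}=X_\alpha H_\alpha=-2e_\alpha,\qquad X_\alpha^2L=Re_\alpha. \tag{2}$$

Suppose that $I^2=0$. By (B), the group $G(R,I)$ consists of the matrices $1+d$ with
$$d=D_\tau+\sum_{\gamma\in\Phi}m_\gamma X_\gamma,\qquad \tau\in\operatorname{Hom}(Q,I),\quad m_\gamma\in I. \tag{3}$$
Here $D_\tau e_\gamma=\tau(\gamma)e_\gamma$ and $D_\tau H_\gamma=0$. Let $\mathfrak g(I)$ be the $R$-module of all such $d$.

The algebra $\operatorname{End}L$ is graded by $Q$, with $D_\tau$ in degree $0$ and $X_\gamma$ in degree $\gamma$. By (2), $mX_\gamma=0$ implies $m=0$, so the expression (3) is unique. We have $[D_\tau,X_\beta]=\tau(\beta)X_\beta$ and $[X_\beta,X_\gamma]=\operatorname{ad}[e_\beta,e_\gamma]$. For $d\in\mathfrak g(I)$, the usual exponential formula reads
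$$x_\beta(t)\,d\,x_\beta(-t)=d+t[X_\beta,d]+\tfrac12t^2[X_\beta,[X_\beta,d]]. \tag{4}$$

## 3. Rigidity of the elements $x_\alpha(1)$

Let $\Gamma=E(\mathbb Z)$, the group generated by the integer matrices $x_\alpha(1)$. We use the same letter for an element of $\Gamma$ and its image in $G(R)$.

For a homomorphism $\psi\colon\Gamma\to G(R)$, put $y_\alpha=\psi(x_\alpha(1))$. We write $\psi\equiv i_g\pmod I$ if $\psi(a)\equiv gag^{-1}\pmod I$ for all $a\in\Gamma$. It suffices to check this on the generators. In particular, $i_1$ denotes the natural map $\Gamma\to G(R)$.

**Lemma 1** (first-order rigidity). *Let $I\subseteq J$ be an ideal. If $\psi\equiv i_1\pmod I$, then $\psi\equiv i_g\pmod{I^2}$ for some $g\in G(R)$.*

*Proof.* Since $G(R)\to G(R/I^2)$ is surjective, we may assume that $I^2=0$.

*Step 1: averaging.* Write $\psi(a)=(1+c(a))a$ with $c(a)\in\mathfrak g(I)$. Then
$$c(aa')=c(a)+a\,c(a')\,a^{-1}.$$
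The commuting involutions $h_\beta(-1)$ generate a finite $2$-group $A\subseteq\Gamma$. Let $b\in\mathfrak g(I)$ be the average of $c$ over $A$. Averaging the identity over $a'\in A$ gives $c(a)=b-aba^{-1}$ for $a\in A$. That is, $\psi(a)=(1+b)a(1+b)^{-1}$. After conjugating $\psi$, we may therefore assume that $\psi(a)=a$ for all $a\in A$.

*Step 2: two identities.* Put $s_\alpha=x_\alpha(1/2)$, and write $y_\alpha$ in the symmetric form
$$y_\alpha=s_\alpha(1+d_\alpha)s_\alpha,\qquad d_\alpha\in\mathfrak g(I).$$
Let $\epsilon=(-1)^{\langle\alpha,\beta\rangle}$. Conjugation by $h_\beta(-1)$ sends $s_\alpha$ to $s_\alpha^\epsilon$. By Step 1, it sends $y_\alpha$ to $y_\alpha^\epsilon=s_\alpha^\epsilon(1+\epsilon d_\alpha)s_\alpha^\epsilon$. Hence
$$h_\beta(-1)\,d_\alpha\,h_\beta(-1)^{-1}=(-1)^{\langle\alpha,\beta\rangle}d_\alpha. \tag{5}$$

If $\langle\alpha,\beta\rangle\ge0$, then $s_\alpha$ commutes with $s_\beta$ and $y_\alpha$ commutes with $y_\beta$. So the expression
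$$(s_\alpha s_\beta)^{-1}\,y_\alpha y_\beta\,(s_\alpha s_\beta)^{-1}=1+s_\beta^{-1}d_\alpha s_\beta+s_\alpha d_\beta s_\alpha^{-1}$$
is symmetric in $\alpha$ and $\beta$. Equivalently,
$$s_\beta d_\alpha s_\beta^{-1}-s_\beta^{-1}d_\alpha s_\beta=s_\alpha d_\beta s_\alpha^{-1}-s_\alpha^{-1}d_\beta s_\alpha .$$
By (4), this says that
$$[X_\beta,d_\alpha]=[X_\alpha,d_\beta]\qquad\text{whenever }\langle\alpha,\beta\rangle\ge0. \tag{6}$$

*Step 3: $d_\alpha$ is a multiple of $X_\alpha$.* Fix $\alpha$ and expand $d_\alpha$ as in (3). Conjugation by $h_\beta(-1)$ fixes $D_\tau$ and multiplies $X_\gamma$ by $(-1)^{\langle\gamma,\beta\rangle}$. So (5) with $\langle\alpha,\beta\rangle=1$ gives $\tau=0$. For a root $\gamma\ne\alpha$ there are three possibilities.

- If $\langle\alpha,\gamma\rangle=\pm1$, then (5) with $\beta=\alpha$ gives $-m_\gamma=m_\gamma$.
- If $\langle\alpha,\gamma\rangle=0$, take $\beta=-\gamma$ in (6). In degree $0$ we get $-m_\gamma\operatorname{ad}H_\gamma=m'\operatorname{ad}H_\alpha$ for some $m'\in I$. Applying both sides to $e_\gamma$ gives $2m_\gamma=0$.
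- If $\gamma=-\alpha$, take $\beta$ with $\langle\alpha,\beta\rangle=1$ in (6). In degree $\beta-\alpha$ the left side is $\pm m_\gamma X_{\beta-\alpha}$. The right side is $0$ in this degree, because $\beta-2\alpha$ has squared length $6$ and so is neither a root nor $0$.

In each case $m_\gamma=0$. Therefore $y_\alpha=x_\alpha(u_\alpha)$ with $u_\alpha\in1+I$.

*Step 4: a torus element.* By (1), $u_{\alpha+\beta}=u_\alpha u_\beta$ whenever $\alpha+\beta$ is a root. For such a pair we also get $u_\beta=u_{-\alpha}u_{\alpha+\beta}$, so $u_{-\alpha}=u_\alpha^{-1}$. Let $\chi\in\operatorname{Hom}(Q,R^*)$ satisfy $\chi(\alpha)=u_\alpha$ for the simple roots. By induction on height, this equality holds for all positive roots, and hence for all roots. Thus $\psi=i_{h(\chi)}$. ∎

Iterating Lemma 1 would only give a conjugating element over the $J$-adic completion. The next lemma supplies a candidate over $R$ itself.

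**Lemma 2** (a formula for the conjugator). *Let $\psi\equiv i_1\pmod J$. There is a matrix $C\in\operatorname{End}L$ such that, for every ideal $I\subseteq J$ and every $g\in G(R)$,*
$$\psi\equiv i_g\pmod I\quad\Longrightarrow\quad g\equiv C\pmod I.$$

*Proof.* Put $Y_\alpha=\frac12(y_\alpha-y_\alpha^{-1})$. By (2), $Y_\alpha\equiv X_\alpha\pmod J$. So $(Y_\alpha^2e_{-\alpha})^\alpha$ is congruent to $-2$ modulo $J$ and is a unit. Define $C$ on the basis by
$$Ce_\alpha=-\frac{(Y_\alpha H_\alpha)^\alpha}{2\,(Y_\alpha^2e_{-\alpha})^\alpha}\;Y_\alpha^2e_{-\alpha}\quad(\alpha\in\Phi),\qquad CH_\alpha=[Ce_\alpha,Ce_{-\alpha}]\quad(\alpha\text{ simple}).$$

Suppose that $\psi\equiv i_g\pmod I$, and compute modulo $I$. Put $v=ge_\alpha$. Then $Y_\alpha=gX_\alpha g^{-1}=\operatorname{ad}v$, so
$$(Y_\alpha H_\alpha)^\alpha=[v,H_\alpha]^\alpha=-2v^\alpha .$$
Since $X_\alpha^2L=Re_\alpha$, we also have $Y_\alpha^2e_{-\alpha}=\mu v$ for some scalar $\mu$, and $\mu v^\alpha$ is a unit. Substituting gives $Ce_\alpha=v=ge_\alpha$. As $g$ preserves brackets, $CH_\alpha=gH_\alpha$ too. ∎

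**Proposition 3** (rigidity). *If $\psi\equiv i_1\pmod J$, then $\psi=i_g$ for a unique $g\in G(R)$, and this $g$ lies in $G(R,J)$. In particular, the centralizer of $E(R)$ in $G(R)$ is trivial.*

*Proof.* Take $C$ from Lemma 2. That lemma with $I=0$ gives uniqueness. With $I=J$ and $g=1$ it gives $C\equiv1\pmod J$.

Now let $I$ be the ideal generated by $f_1(C),\dots,f_r(C)$ and by the entries of the matrices
$$y_\alpha C-Cx_\alpha(1),\qquad\alpha\in\Phi.$$
It is finitely generated and contained in $J$.

The reduction of $C$ modulo $I$ belongs to $G(R/I)$. Lift it to $g_1\in G(R)$. Then $\psi\equiv i_{g_1}\pmod I$. Lemma 1, applied to $i_{g_1}^{-1}\psi$, gives $g_2\in G(R)$ with $\psi\equiv i_{g_1g_2}\pmod{I^2}$. By Lemma 2, $C\equiv g_1g_2\pmod{I^2}$.

Hence every generator of $I$ vanishes modulo $I^2$. So $I=I^2\subseteq JI$, and $I=0$ by Nakayama's lemma. This means that $C\in G(R)$ and $\psi=i_C$.

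The last assertion follows from uniqueness for $\psi=i_1$. ∎

## 4. The adjoint elementary group

**Lemma 4.** *Let $\alpha\in\Phi$. If $g\in G(R,J)$ commutes with $x_\beta(1)$ for all roots $\beta$ with $\langle\alpha,\beta\rangle\ge0$, then $g\in x_\alpha(J)$.*

*Proof.* We may replace $g$ by $gx_\alpha(t)$ with $t\in J$. We have
$$(gx_\alpha(t)H_\alpha)^\alpha=(gH_\alpha)^\alpha-2t\,(ge_\alpha)^\alpha,$$
where $(gH_\alpha)^\alpha\in J$ and $(ge_\alpha)^\alpha$ is a unit. So we may assume that $(gH_\alpha)^\alpha=0$. We show that then $g=1$.

Let $I\subseteq J$ be generated by the entries of $g-1$, and compute modulo $I^2$. Write $g=1+d$ with $d$ as in (3). Our normalization says that $m_\alpha=0$. By (2), $d$ commutes with $X_\beta$ whenever $\langle\alpha,\beta\rangle\ge0$, and hence so does each homogeneous component of $d$.

Thus $\tau(\beta)=0$ for these $\beta$. Every root or its negative is among them, so $\tau=0$. For a root $\gamma\ne\alpha$, take $\beta=-\gamma$ if $\langle\alpha,\gamma\rangle\le0$, and $\beta=\alpha-\gamma$ if $\langle\alpha,\gamma\rangle=1$. We obtain $m_\gamma\operatorname{ad}H_\gamma=0$ or $m_\gamma X_\alpha=0$, respectively, so $m_\gamma=0$.

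Hence $d=0$. This means that $I=I^2$, and $I=0$ by Nakayama's lemma. ∎

**Lemma 5.** *The kernel $K$ of $E(R)\to E(k)$ contains every proper normal subgroup of $E(R)$. In particular, $K$ is characteristic.*

*Proof.* Write $U^\pm=U^\pm(R)$. Let $N$ be a normal subgroup not contained in $K$. Since $E(k)$ is simple, $N$ maps onto $E(k)$.

Let $w\in E(R)$ represent the longest element of the Weyl group, so that conjugation by $w$ interchanges $U^+$ and $U^-$. Choose $n\in N$ with $n\equiv w\pmod J$. By (B),
$$n\in wU^-T(R)U^+=U^+wT(R)U^+.$$
So $nU^+n^{-1}=uU^-u^{-1}$ for some $u\in U^+$. The subgroup $NU^+$ therefore contains $U^-$, and so it equals $E(R)$. Thus $E(R)/N$ is both nilpotent and perfect, hence trivial. ∎

**Proposition 6.** *Every automorphism $\varphi$ of $E(R)$ equals $i_g\delta\rho$ for some $g\in G(R)$, diagram symmetry $\delta$, and $\rho\in\operatorname{Aut}R$.*

*Proof.* By Lemma 5 and (D), $\varphi$ induces an automorphism $i_{\bar g}\delta\sigma$ of $E(k)$. Lift $\bar g$ to $g_1\in G(R)$. Then $\delta^{-1}i_{g_1}^{-1}\varphi$ induces $\sigma$, so it fixes every $x_\alpha(1)$ modulo $J$. By Proposition 3 there is $g_2\in G(R,J)$ such that
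$$\theta=i_{g_2}^{-1}\delta^{-1}i_{g_1}^{-1}\varphi$$
fixes every $x_\alpha(1)$. The automorphism $\theta$ still induces $\sigma$ on $E(k)$.

Let $t\in R$, and let $t'\in R$ lift $\sigma(\bar t)$. Then $\theta(x_\alpha(t))\,x_\alpha(-t')$ satisfies the hypotheses of Lemma 4. Hence
$$\theta(x_\alpha(t))=x_\alpha(\rho_\alpha(t))$$
for injective additive maps $\rho_\alpha\colon R\to R$ with $\rho_\alpha(1)=1$. Whenever $\alpha+\beta$ is a root, (1) gives
$$\rho_{\alpha+\beta}(st)=\rho_\alpha(s)\rho_\beta(t).$$
Taking $t=1$ and then $s=1$ yields $\rho_\alpha=\rho_{\alpha+\beta}=\rho_\beta$. So the maps $\rho_\alpha$ agree on each subsystem of type $A_2$. Any two non-orthogonal roots lie in such a subsystem, and $\Phi$ is irreducible. Hence all the $\rho_\alpha$ equal a single injective ring endomorphism $\rho$.

Thus $\theta$ applies $\rho$ to the matrix entries. Since $\theta$ is surjective and $\pm t$ is an entry of $x_\alpha(t)$, the map $\rho$ is surjective. Finally, $\varphi=i_{g_1}\delta\, i_{g_2}\rho=i_g\delta\rho$ with $g=g_1\delta(g_2)$. ∎

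## 5. Proof of the Theorem

Let $\mathcal G$ be $G_\Lambda(R)$ or $E_\Lambda(R)$, and let $\varphi\in\operatorname{Aut}\mathcal G$. Then $\varphi$ preserves the commutator subgroup $E_\Lambda(R)$ of $\mathcal G$.

By (C) and Proposition 3, the centralizer of $E_\Lambda(R)$ in $G_\Lambda(R)$ is the central subgroup $\ker p$. So $p$ identifies the quotient of $E_\Lambda(R)$ by its centre with $E(R)$. By Proposition 6, the automorphism of $E(R)$ induced by $\varphi$ has the form $i_g\delta\rho$. The factor $\rho$ already acts on $\mathcal G$. We lift the other two factors.

**The inner factor.** Write $g=h(\chi)p(e)$ with $\chi\in\operatorname{Hom}(Q,R^*)$ and $e\in E_\Lambda(R)$. Choose a basis $\lambda_1,\dots,\lambda_l$ of $\Lambda$ and positive integers $n_i$ such that the $n_i\lambda_i$ form a basis of $Q$. The ring
$$S=R[z_1,\dots,z_l]\big/\bigl(z_i^{n_i}-\chi(n_i\lambda_i):1\le i\le l\bigr)$$
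is free over $R$ with a basis containing $1$, so it contains $R$. The $z_i$ are units, and $\lambda_i\mapsto z_i$ extends $\chi$ to a character $\tilde\chi\colon\Lambda\to S^*$.

The element $h(\tilde\chi)$ centralizes $T_\Lambda(R)$ and conjugates $x_\alpha(t)$ to $x_\alpha(\chi(\alpha)t)$. By (B), $\tilde g=h(\tilde\chi)e\in G_\Lambda(S)$ therefore normalizes $\mathcal G$, and $i_{\tilde g}$ induces $i_g$ on $E(R)$. If $\Lambda=Q$, then $S=R$, so $i_{\tilde g}$ is strictly inner.

**The graph factor.** The automorphism $\varphi_1=i_{\tilde g}^{-1}\varphi\rho^{-1}$ of $\mathcal G$ induces $\delta$ on $E(R)$. So it sends $x_\alpha(t)$ to $x_{\delta\alpha}(\varepsilon_\alpha t)$ times a central element. Write $x_\alpha(t)$ as a commutator using (1). Central factors cancel in a commutator, so $\varphi_1(x_\alpha(t))\in x_{\delta\alpha}(R)$. Applying $p$ identifies the parameter:
$$\varphi_1(x_\alpha(t))=x_{\delta\alpha}(\varepsilon_\alpha t). \tag{7}$$

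To use (C) we must check that $\delta\Lambda=\Lambda$. (The need for care with half-spin groups is noted in [12].) This is automatic if $P/Q$ is cyclic. Otherwise $\Phi=D_l$ with $l$ even, and $2P\subseteq Q$.

In that case, for $\nu\in Q$ let $h_\nu\in T_\Lambda(R)$ be given by $\lambda\mapsto(-1)^{\langle\lambda,\nu\rangle}$. It is a product of elements $h_\alpha(-1)$ with $\alpha$ simple, so (A) and (7) give $\varphi_1(h_\nu)=h_{\delta\nu}$. Hence $\delta$ preserves the set $\{\nu\in Q:h_\nu=1\}$. Since $-1\ne1$ in $R$, this set is $Q\cap2\Lambda^*$, where $\Lambda^*\subseteq P$ is the dual lattice. As $2\Lambda^*\subseteq2P\subseteq Q$, it equals $2\Lambda^*$. So $\delta$ preserves $\Lambda^*$, and therefore $\Lambda$.

Thus $\delta$ defines a graph automorphism of $\mathcal G$. By (7), $\varphi_2=\delta^{-1}\varphi_1$ is the identity on $E_\Lambda(R)$.

**The central factor.** For $x\in\mathcal G$ and $y\in E_\Lambda(R)$ we have
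$$\varphi_2(x)\,y\,\varphi_2(x)^{-1}=\varphi_2(xyx^{-1})=xyx^{-1}.$$
So $\zeta(x)=x^{-1}\varphi_2(x)$ centralizes $E_\Lambda(R)$ and is therefore central. It follows that $\zeta$ is a homomorphism and $\varphi_2$ is a central automorphism.

Hence $\varphi=i_{\tilde g}\,\delta\,\varphi_2\,\rho$ is a composition of the required kind, and $i_{\tilde g}$ is strictly inner when $\Lambda=Q$. ∎
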